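\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)},nosep}
\setlist[itemize,1]{nosep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\KPe}{\mathrm{KP}_1^{\preccurlyeq}}
\newcommand{\KPu}{\mathrm{KP}_1^{u}}
\newcommand{\CRSF}{\mathrm{CRSF}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\card}{card}
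\DeclareMathOperator{\Size}{Size}
\DeclareMathOperator{\Solv}{Solv}

\title{Provably total functions of a weak Kripke--Platek set theory\\ that are not Cobham recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\KPe$, the set-theoretic counterpart of Buss's theory $S^1_2$, has $\Sigma_1$-definable functions that are not Cobham recursive. This decides a question left open by Beckmann, Buss, Friedman, M\"uller and Thapen, and it implies that $\KPe$ is not $\Pi_2$-conservative over their theory $\KPu$. One such function tests whether a set has exactly $n$ elements. Another, which tests linear equations modulo $2$ for solvability, stays outside the Cobham recursive functions even when counting and all Borel functions on the reals are added to them. The proof codes transfinite computations by infinitary formulas of finite width and evaluates these formulas on sets of random reals.
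\end{abstract}

\tableofcontents

\section{Introduction}

In 1986, Buss \cite{Bus86} characterised polynomial time by an induction principle: the $\Sigma^b_1$-definable functions of the arithmetic $S^1_2$ are the functions generated by Cobham's limited recursion on notation \cite{Cob65}. Characterisations of this kind also exist for functions on arbitrary sets. By \cite{Rat92}, if the induction of Kripke--Platek set theory is confined to $\Sigma_1$-formulas, the $\Sigma_1$-definable functions are the primitive-recursive set functions. Here a function $f$ is \emph{$\Sigma_1$-definable} in a theory $T$ if its graph is defined by a $\Sigma_1$-formula $\phi$ such that
\[
T\vdash\forall\vec x\,\exists!y\,\phi(\vec x,y).
\]

Beckmann, Buss, Friedman, M\"uller and Thapen brought the two results together. In \cite{BBFMT16} they introduced the \emph{Cobham recursive set functions} (CRSF), a notion of polynomial time for arbitrary sets in which growth is measured by an embeddability relation $\preccurlyeq$. In \cite{BBFMT17} they introduced a corresponding theory $\KPe$. Its language has $\in$ and symbols for $0$, $1$, pair, union, cartesian product, transitive closure and two operations $\odot,\#$ recalled below. Its axioms are the following.
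\begin{enumerate}[label=\arabic*.]
\item Extensionality, foundation for sets, and defining axioms for the function symbols.
\item $\Delta_0$-separation and $\Delta_0$-collection.
\item $\in$-induction, with parameters, for formulas $(\exists y\preccurlyeq t)\phi$, where $\phi$ is $\Delta_0$ and $t$ is a term built from variables and $1$ by $\odot$ and $\#$.
\end{enumerate}
Every CRSF function is $\Sigma_1$-definable in $\KPe$. The usual witnessing argument for the converse is not available, since a witnessing function for $x\neq\emptyset\to\exists y\,(y\in x)$ would be a global choice function. Instead, \cite{BBFMT17} proves exact results for a theory on either side of $\KPe$.
\begin{enumerate}[label=(\alph*)]
\item Let $\KPu$ be the subtheory in which the induction schema requires the witness $y$ to be unique. The $\Sigma_1$-definable functions of $\KPu$ are exactly CRSF.
\item If a global choice function $C$ is added to $\KPe$, the $\Sigma_1$-definable functions are exactly $\CRSF^C$, that is, CRSF relative to $C$.
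\end{enumerate}
This leaves open whether the $\Sigma_1$-definable functions of $\KPe$ itself are exactly CRSF.

We prove that they are not. Let
\[
\Size(x,n)=\begin{cases}1&\text{if $n\in\omega$ and $x$ has exactly $n$ elements,}\\0&\text{otherwise.}\end{cases}
\]
Then $\Size$ is $\Sigma_1$-definable in $\KPe$ and is not in CRSF (Theorem \ref{main1}). One might hope to restore the characterisation by making cardinality an initial function. This fails too: a function $\Solv$ that decides finite systems of linear equations modulo $2$ is $\Sigma_1$-definable in $\KPe$ and is not in the enlarged class (Theorem \ref{main2}). Both theorems are proved in ZFC, without any complexity-theoretic hypothesis.

The two examples come from finite model theory. Blass, Gurevich and Shelah \cite{BGS99} showed that choiceless polynomial time cannot count a set of atoms. Atserias, Bulatov and Dawar \cite{ABD09}, building on \cite{CFI92}, showed that counting logics with boundedly many variables cannot decide linear equations. These results do not apply to CRSF as they stand, because its inputs are pure sets, which have no symmetries and which a computation can inspect to any transfinite depth. We replace atoms by sets of random reals, much as Cohen \cite{Coh66} replaced them by sets of generic reals, and show that inspecting these sets almost surely gives no help. Our coding of computations is related to the infinite Boolean circuits of \cite{BBFMT19}; what we need to control is the number of free variables.

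Section \ref{sec:prelim} contains the definitions. The two functions are shown to be $\Sigma_1$-definable in Section \ref{sec:provable}. The lower bounds take longer. Sections \ref{sec:logics} and \ref{sec:express} translate Cobham recursion into infinitary logic, Section \ref{sec:random} analyses that logic on random inputs, and Section \ref{sec:sep} draws the conclusions.

\section{Preliminary definitions}\label{sec:prelim}

Natural numbers are finite ordinals, and $\tc(x)$ is the least transitive superset of $x$. A \emph{real} is a subset of $\omega$.

\begin{defn}
\textbf{Set composition} and \textbf{set smash} are defined by recursion on $x$:
\[
x\odot y=\begin{cases}y&\text{if }x=\emptyset,\\ \{u\odot y\mid u\in x\}&\text{otherwise,}\end{cases}
\qquad\qquad x\#y=y\odot\{u\#y\mid u\in x\}.
\]
\end{defn}

\begin{defn}\label{def:emb}
A map $\tau$ \textbf{embeds} $x$ in $y$ if for all $u,u'\in\tc(x)$:
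\begin{enumerate}
\item $\tau(u)$ is a non-empty subset of $\tc(y)$;
\item if $u\neq u'$, then $\tau(u)\cap\tau(u')=\emptyset$;
\item if $u'\in u$ and $v\in\tau(u)$, then $\tau(u')\cap\tc(v)\neq\emptyset$.
\end{enumerate}
The formula $x\preccurlyeq y$ says that there is such a map, given by the set of pairs $\langle u,v\rangle$ with $u\in\tc(x)$ and $v\in\tau(u)$.
\end{defn}

By induction on $u$, $v\in\tau(u)$ implies $\rank(u)\leq\rank(v)$. Hence $x\preccurlyeq y$ implies $\rank(x)\leq\rank(y)$.

\begin{defn}\label{def:crsf}
The \textbf{Cobham recursive set functions} are generated from the initial functions
\begin{itemize}
\item the projections and the constant $\emptyset$,
\item $\{x,y\}$, $\bigcup x$, $\tc(x)$, $x\odot y$ and $x\#y$,
\item the conditional, whose value at $x,y,u,v$ is $x$ if $u\in v$ and $y$ if $u\notin v$,
\end{itemize}
by composition and the following two schemata.
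\begin{itemize}
\item \emph{Replacement.} From $g$ obtain $f(\vec x,z)=\{g(\vec x,z,u)\mid u\in z\}$.
\item \emph{Cobham recursion.} From $g,h,\tau$ obtain
\[
f(\vec x,z)=g(\vec x,z,\{f(\vec x,u)\mid u\in z\}),
\]
provided that for all $\vec x,z$ the map $u\mapsto\tau(u,\vec x,z,f(\vec x,z))$ embeds $f(\vec x,z)$ in $h(\vec x,z)$.
\end{itemize}
\end{defn}

This presentation is a generous one. It takes as primitive some operations that are derived in \cite{BBFMT16}, and it lets $\tau$ depend on the value of $f$, as in the variant called $\CRSF^+$ there. Since we prove that certain functions are \emph{not} in the class, nothing is lost by this. In fact we shall work with two larger classes.

\begin{defn}
The class $\cB$ is generated as in Definition \ref{def:crsf}, with an additional initial function $x\mapsto\beta(x\cap\omega)$ for every Borel function $\beta\colon\mathcal P(\omega)\to\mathcal P(\omega)$. The class $\cB(\card)$ has one more initial function,
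\[
\card(x)=\{m\in\omega\mid x\text{ has more than $m$ elements}\}.
\]
\end{defn}

Thus $\card(x)$ is the number of elements of $x$ if $x$ is finite, and $\omega$ otherwise.

\begin{defn}\label{def:solv}
A \textbf{solution} of $(x,e_0,e_1)$ is a set $y\subseteq x$ whose characteristic function $\chi$ satisfies
\[
\chi(u)+\chi(v)+\chi(t)\equiv c\pmod 2
\]
whenever $c\in\{0,1\}$, $u,v,t\in x$ and $\langle u,v,t\rangle\in e_c$. Let $\Solv(x,e_0,e_1,n)$ be $1$ if $\Size(x,n)=1$ and $(x,e_0,e_1)$ has a solution, and $0$ otherwise.
\end{defn}

\section{Provably total functions in \texorpdfstring{$\KPe$}{KP1}}\label{sec:provable}

In this section we argue in $\KPe$. The theory can list a finite set by making finitely many arbitrary choices, compute with the list, and prove that the answer does not depend on the choices. Recall that ``$n$ is a natural number'' is $\Delta_0$.

Call a formula \emph{subset-bounded} if it has the form $(\exists y\subseteq w)\phi$, where $\phi$ is $\Delta_0$ and $w$ is a parameter. Two such quantifiers can be contracted into one by using a disjoint union.

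\begin{lem}\label{lem:ind}
Let $\psi(i)$ be subset-bounded. $\KPe$ proves the following for every natural number $n$.
\begin{enumerate}
\item If $\psi(0)$ and $(\forall i<n)(\psi(i)\to\psi(i+1))$, then $(\forall i\leq n)\psi(i)$.
\item If $\psi(n)$ and $(\forall i<n)(\psi(i+1)\to\psi(i))$, then $\psi(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi(i)$ be $(\exists y\subseteq w)\phi(i,y)$. If $y\subseteq w$, then $u\mapsto\{u\}$ embeds $y$ in $w$, and this embedding exists by separation from $\tc(y)\times\tc(y)$. So (i) follows by $\in$-induction on $i$ for the formula
\[
(\exists y\preccurlyeq w)\bigl(y\subseteq w\wedge(i\in n+1\to\phi(i,y))\bigr).
\]

For (ii), we first show by (i) that for each $m\leq n$ there is a function $\rho_m\colon m+1\to m+1$ with $\rho_m(0)=m$, $\rho_m(m)=0$ and $\rho_m(j)=\rho_m(j+1)+1$ for $j<m$. These functions are subsets of $(n+1)\times(n+1)$, and we obtain $\rho_{m+1}$ by adding $1$ to each value of $\rho_m$ and appending $0$. Now apply (i) to $\psi(\rho_n(j))$.
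\end{proof}

\begin{lem}\label{lem:list}
$\KPe$ proves the following for all natural numbers $m,n$ and all sets $x$.
\begin{enumerate}
\item There is an injection of $n+1$ into $x$, or a bijection of some $l\leq n$ onto $x$.
\item There is no injection of $m+1$ into $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By induction on $i\leq n+1$, there is $s\subseteq(n+1)\times x$ that is an injection of $i$ into $x$ or a bijection of some $l<i$ onto $x$. In the step, if $s$ is onto we keep it; otherwise we extend it by any element of $x$ outside its range.

(ii) Suppose there is one. By induction on $i\leq m$, there is an injection $g\colon m+1\to m$ that is the identity on $i$. In the step we have $g(i)\geq i$, and we compose $g$ with the permutation of $m$ that exchanges $i$ and $g(i)$. For $i=m$ we obtain $g(g(m))=g(m)$ with $g(m)\neq m$, a contradiction.
\end{proof}

To show that a function with values in $\{0,1\}$ is $\Sigma_1$-definable, it is enough to express its two cases by $\Sigma_1$-formulas of which provably exactly one holds.

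\begin{prop}\label{prop:size}
$\Size$ is $\Sigma_1$-definable in $\KPe$.
\end{prop}
\begin{proof}
The value is $1$ if $n$ is a natural number and there is a bijection of $n$ onto $x$. It is $0$ if $n$ is not a natural number, or there is an injection of $n+1$ into $x$, or there is a bijection of some $l<n$ onto $x$. One of these conditions holds by Lemma \ref{lem:list}(i). If both held, composition would give an injection of $n+1$ into $n$ or of $l+1$ into $l$.
\end{proof}

\begin{prop}\label{prop:solv}
$\Solv$ is $\Sigma_1$-definable in $\KPe$.
\end{prop}
\begin{proof}
The condition for the value $1$ is $\Sigma_1$ as it stands. For the value $0$ we formalise Gaussian elimination. Suppose $s$ is a bijection of a natural number $n$ onto $x$.

Let $Q=2\times n\times n\times n$. Every non-empty subset of $Q$ has a lexicographically least element. A \emph{matrix} is a set $M\subseteq Q\times(n+1)$, with \emph{rows} $M_q=\{j\mid\langle q,j\rangle\in M\}$. The \emph{parity table} of $M$ is the set $P\subseteq Q\times(n+2)$ such that $\langle q,0\rangle\notin P$ and, for $j\leq n$,
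\[
\langle q,j+1\rangle\in P\iff\text{exactly one of }\langle q,j\rangle\in P,\ \langle q,j\rangle\in M\text{ holds}.
\]
It exists and is unique by induction on $j$. Call $M_q$ \emph{even} if $\langle q,n+1\rangle\notin P$. Further inductions on $j$ show that this depends only on the set $M_q$, that singletons are odd, and that parity is additive under the symmetric difference $\triangle$. Say that $y\subseteq n+1$ \emph{solves} $M$ if $n\in y$ and all $M_q\cap y$ are even. The statement that $M$ is solvable is subset-bounded, the witnesses being $y$ and one parity table.

Define $M^0$ as follows. If $q=\langle c,i,j,l\rangle$ and $\langle s(i),s(j),s(l)\rangle\in e_c$, then $M^0_q$ is $\{i\}\triangle\{j\}\triangle\{l\}$, with $n$ added when $c=1$. All other rows are empty. By additivity, $(x,e_0,e_1)$ has a solution iff $M^0$ is solvable.

For $i<n$, let $M^{i+1}=M^i$ if no row of $M^i$ contains $i$. Otherwise let $p$ be least with $i\in M^i_p$, and put
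\[
M^{i+1}_q=\begin{cases}M^i_q\triangle M^i_p&\text{if }i\in M^i_q,\\ M^i_q&\text{otherwise.}\end{cases}
\]
The sequence $M^0,\ldots,M^n$, coded as a subset of $(n+1)\times Q\times(n+1)$, exists by Lemma \ref{lem:ind}(i). By induction, no row of $M^i$ contains a number below $i$.

Any $y$ that solves $M^i$ solves $M^{i+1}$. Conversely, suppose $y$ solves $M^{i+1}$ and the row $p$ exists. No row of $M^{i+1}$ contains $i$, so $y\triangle\{i\}$ also solves $M^{i+1}$. One of these two sets has even intersection with $M^i_p$, and that one solves $M^i$. By the two parts of Lemma \ref{lem:ind}, $M^0$ is solvable iff $M^n$ is. The rows of $M^n$ are subsets of $\{n\}$, so $M^n$ is solvable iff $M^n=\emptyset$.

This argument applies to every $s$. Hence the condition for the value $1$ fails iff either $\Size(x,n)=0$, or there are $s$ and $M^0,\ldots,M^n$ as above with $M^n\neq\emptyset$. This is a $\Sigma_1$ condition.
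\end{proof}

\section{The infinitary logics}\label{sec:logics}

From now on we work in ZFC. Our aim is to prove
\[
\Size\notin\cB\qquad\text{and}\qquad\Solv\notin\cB(\card).
\]
The two proofs run in parallel, with one logic for each class.

An \emph{$\omega$-structure} is a structure $\fS$ for a countable relational language whose universe $S$ includes $\omega$, and whose relations include the order $<$ of $\omega$ and the unary relations $\{m\}$ for $m\in\omega$.

\begin{defn}
\textbf{Formulas} are built from atomic formulas, including equalities, by negation, countable disjunction, existential quantification, and the quantifiers
\[
\mathsf Q_m\,\bar u\bar v\,\phi\qquad(m\in\omega).
\]
Here $\bar u,\bar v$ are tuples of the same length $d\geq1$, consisting of $2d$ distinct variables. The displayed formula says that $\phi$, as a relation between $\bar u$ and $\bar v$, is an equivalence relation on $S^d$ with at least $m$ classes.

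A formula has \textbf{width} at most $k$ if each subformula has at most $k$ free variables, and each subformula $\mathsf Q_m\bar u\bar v\,\phi$ has at most $k-2d$. The logic $\cC$ consists of the formulas of finite width. The logic $\cL$ consists of those in which no $\mathsf Q_m$ occurs.
\end{defn}

\begin{notation}
$\cK$ denotes an indexed family of $\omega$-structures for one language. A \emph{relation over $\cK$} assigns to each index a relation, of fixed arity, on the corresponding structure. Once one of $\cL,\cC$ has been fixed, a relation over $\cK$ is \emph{definable} if a single formula of that logic defines it at all indices. We suppress the index.
\end{notation}

Definable relations are closed under first-order operations. The next lemma is the usual unwinding of a fixed-point definition, as in \cite{KV92}, continued through the countable ordinals.

\begin{lem}\label{lem:iter}
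Let $\alpha$ be a countable ordinal. For $\xi\leq\alpha$ let $\vec R_\xi$ be a finite list of relations over $\cK$, with length and arities independent of $\xi$. Suppose these relations are empty for $\xi=0$, and at limits are the unions of their earlier stages. Let $\cK^+$ be the family of expansions $(\fS,\vec R_\xi)$, indexed by an index of $\cK$ and an ordinal $\xi<\alpha$. If $\vec R_{\xi+1}$ is definable over $\cK^+$, then $\vec R_\alpha$ is definable over $\cK$.
\end{lem}
\begin{proof}
Let $\vec\Phi$ define $\vec R_{\xi+1}$ over $\cK^+$, and let $k$ bound the widths of $\vec\Phi$ and the arities. We construct definitions of $\vec R_\xi$ over $\cK$ of width at most $k$. At $0$ and at limits, take the disjunction of the earlier definitions. At $\xi+1$, substitute the definitions of $\vec R_\xi$ for the new relation symbols in $\vec\Phi$, renaming bound variables to avoid clashes. Each subformula of the result comes from a subformula of $\vec\Phi$ or of an earlier definition, and its number of free variables has not increased.
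\end{proof}

\begin{defn}
A \textbf{graph} over $\cK$ is a definable binary relation $E$ on $k$-tuples, for some $k$, which is well-founded at every index and for which the ranks of all the sets
\[
\val_E(\bar b)=\{\val_E(\bar b')\mid \bar b'\mathrel E\bar b\}
\]
lie below one countable ordinal, the same for all indices. These sets are the \textbf{values} of $E$.
\end{defn}

In each structure the values of a graph form a transitive set. The order $<$ is a graph, with $\val_<(m)=m$.

We may also allow the vertex set to be a finite disjoint union of powers of $S$. Such a union is the image of a single power under a definable map, which uses the first coordinate to select the summand and discards superfluous coordinates. Pulling the relation back along this surjection does not change the values.

\section{Expressibility of the Cobham recursive functions}\label{sec:express}

\begin{defn}
A \textbf{family} $F$ over $\cK$, of arity $d\geq0$, assigns a set $F(\bar a)$ to each index and each $d$-tuple $\bar a$ of the corresponding structure. It is \textbf{expressible} if there are a graph $E$ and a definable relation $\lambda$ such that
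\[
F(\bar a)=\{\val_E(\bar b)\mid\lambda(\bar a,\bar b)\}.
\]
We then say that $(E,\lambda)$ \textbf{presents} $F$.
\end{defn}

The family $\val_E$ is expressible, and expressibility is preserved by permuting, identifying and adding arguments.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Given finitely many expressible families, there is a graph whose values include all of their values.
\item If $F,G$ are expressible, then $F(\bar a)=G(\bar c)$, $F(\bar a)\in G(\bar c)$ and $F(\bar a)\in\tc(G(\bar c))$ are definable.
\item Let $F,F',G$ be expressible and $\psi$ definable. The following families of $\bar a$ are expressible:
\begin{gather*}
\{F(\bar a),F'(\bar a)\},\qquad \textstyle\bigcup F(\bar a),\qquad \tc(F(\bar a)),\\
\{G(\bar a,\bar c)\mid\psi(\bar a,\bar c)\},\qquad \textstyle\bigcup\{G(\bar a,\bar c)\mid\psi(\bar a,\bar c)\}.
\end{gather*}
So is a family that equals $F$ on a definable set of tuples and $F'$ elsewhere.
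\end{enumerate}
\end{lem}
\begin{proof}
(i) Take the disjoint union of the graphs in the presentations. For each presentation $(E,\lambda)$ and each $\bar a$, add a vertex whose predecessors are the vertices $\bar b$ of $E$ with $\lambda(\bar a,\bar b)$.

(ii) Let $(E,\lambda)$ present $F$ and $(E',\lambda')$ present $G$. Let $R_\xi(\bar b,\bar b')$ say that $\val_E(\bar b)$ and $\val_{E'}(\bar b')$ are equal and have rank below $\xi$. Then $R_{\xi+1}(\bar b,\bar b')$ holds iff every predecessor of either vertex is $R_\xi$-related to a predecessor of the other. By Lemma \ref{lem:iter}, $\val_E(\bar b)=\val_{E'}(\bar b')$ is definable. From it and $\lambda,\lambda'$ we define $F(\bar a)=G(\bar c)$ by two inclusions. In particular $F(\bar a)=\val_{E'}(\bar b')$ is definable, and so is $F(\bar a)\in G(\bar c)$. For the transitive closure we also use reachability in $E'$, which is definable by Lemma \ref{lem:iter} with $\alpha=\omega$.

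(iii) Let $E$ be given by (i) for $F,F',G$, and let $H$ be one of the new families. Every element of $H(\bar a)$ is a value of $E$, and $\val_E(\bar b)\in H(\bar a)$ is definable by (ii). This gives a presentation of $H$.
\end{proof}

We shall use one special case of (iii) without comment. Suppose that for each $\bar a$ some $\bar c$ satisfies $\psi(\bar a,\bar c)$, and that $H(\bar a)=G(\bar a,\bar c)$ for all such $\bar c$. Then $H$ is expressible, since it is the union of these sets.

\begin{thm}\label{thm:express}
Let $f\in\cB$ and let the logic be $\cL$, or let $f\in\cB(\card)$ and let the logic be $\cC$. For every $\cK$ and all expressible families $F_1,\ldots,F_n$ over $\cK$, the family $f(F_1(\bar a),\ldots,F_n(\bar a))$ is expressible over $\cK$.
\end{thm}
\begin{proof}
By induction on the generation of $f$, simultaneously for all $\cK$. Projections, $\emptyset$ and composition are immediate. Pair, union, transitive closure and the conditional are covered by Lemma \ref{lem:basic}.

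\medskip\noindent\emph{Set composition and smash.} Let $E$ be a graph whose values include those of $F_1,F_2$ and have rank below $\alpha$. It suffices to express $\val_E(\bar b)\odot\val_E(\bar d)$ and $\val_E(\bar b)\#\val_E(\bar d)$.

For the first, add to $E$ a vertex for each pair $(\bar b,\bar d)$. Its predecessors are the $(\bar b',\bar d)$ with $\bar b'\mathrel E\bar b$ or, if there are none, the $E$-predecessors of $\bar d$. This vertex has the required value, of rank below $\alpha+\alpha$.

For the second, put $W(u,v,y)=v\odot\{u'\#y\mid u'\in u\}$. Then $u\#y=W(u,y,y)$, and
\[
W(u,v,y)=\begin{cases}\{W(u,v',y)\mid v'\in v\}&\text{if }v\neq\emptyset,\\ \{W(u',y,y)\mid u'\in u\}&\text{if }v=\emptyset.\end{cases}
\]
Let the predecessors of $(\bar b,\bar c,\bar d)$ be the $(\bar b,\bar c',\bar d)$ with $\bar c'\mathrel E\bar c$ or, if there are none, the $(\bar b',\bar d,\bar d)$ with $\bar b'\mathrel E\bar b$. The ranks of the first two components decrease lexicographically, so this is a graph with ranks below $\alpha\cdot\alpha$. Its value at $(\bar b,\bar c,\bar d)$ is $W(\val_E(\bar b),\val_E(\bar c),\val_E(\bar d))$.

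\medskip\noindent\emph{Borel functions.} The relations $j\in F_1(\bar a)$, for $j\in\omega$, have definitions of a common finite width. Each relation $m\in\beta(F_1(\bar a)\cap\omega)$ is obtained from them by negations and countable disjunctions; call the resulting formula $\theta_m(\bar a)$. The graph $<$ and the formula $\bigvee_m(b=m\wedge\theta_m(\bar a))$ present the required family.

\medskip\noindent\emph{Cardinality.} Here the logic is $\cC$. Let $(E,\lambda)$ present $F_1$. Let $G(\bar a,\bar b,s)$ be $\val_E(\bar b)$ if $\lambda(\bar a,\bar b)$ and $s=0$, and $F_1(\bar a)$ otherwise. For fixed $\bar a$, the range of $G$ is $F_1(\bar a)\cup\{F_1(\bar a)\}$. Hence $m\in\card(F_1(\bar a))$ iff
\[
\mathsf Q_{m+2}\,\bar u\bar v\ \bigl(G(\bar a,\bar u)=G(\bar a,\bar v)\bigr).
\]
The width of this formula does not depend on $m$, and we finish as in the previous case.

\medskip\noindent\emph{Replacement.} Write the given families as $\vec F,G$, and let $(E,\lambda)$ present $G$. The family $g(\vec F(\bar a),G(\bar a),\val_E(\bar b))$ is expressible by the induction hypothesis. Collect its values over the $\bar b$ with $\lambda(\bar a,\bar b)$, using Lemma \ref{lem:basic}(iii).

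\medskip\noindent\emph{Cobham recursion.} Let $f$ be obtained from $g,h,\tau$, and again write the given families as $\vec F,G$. Each application of $g$ may lengthen the tuples in a presentation. The embedding allows us to return to tuples of a fixed length after every step.

Let $E$ be a graph whose values include those of $G$ and have rank below a countable $\alpha$. Put
\[
z(\bar c)=\val_E(\bar c),\qquad Y(\bar a,\bar c)=f(\vec F(\bar a),z(\bar c)),\qquad H(\bar a,\bar c)=h(\vec F(\bar a),z(\bar c)).
\]
It suffices to show that $Y$ is expressible. By the induction hypothesis $H$ is expressible. Let $E'$ be a graph whose values include those of $H$.

For a tuple $\bar t=(\bar a,\bar c,\bar v)$, let $D(\bar t)$ be the element $u\in\tc(Y(\bar a,\bar c))$ such that
\[
\val_{E'}(\bar v)\in\tau(u,\vec F(\bar a),z(\bar c),Y(\bar a,\bar c)),
\]
if there is one, and let $D(\bar t)=Y(\bar a,\bar c)$ otherwise. By Definition \ref{def:emb}(ii) there is at most one such $u$. By Definition \ref{def:emb}(i), and since $H(\bar a,\bar c)\notin\tc(H(\bar a,\bar c))$, we have:
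\begin{enumerate}[label=(\arabic*)]
\item if $\val_{E'}(\bar v)=H(\bar a,\bar c)$, then $D(\bar a,\bar c,\bar v)=Y(\bar a,\bar c)$;
\item for fixed $\bar a,\bar c$, the range of $D$ is the transitive set $\tc(Y(\bar a,\bar c))\cup\{Y(\bar a,\bar c)\}$.
\end{enumerate}
Since $Y(\bar a,\bar c)\preccurlyeq H(\bar a,\bar c)$, the ranks of the values of $D$ have a countable bound.

Call $\rank(z(\bar c))$ the \emph{level} of $\bar c$ and of $\bar t$. For $\xi\leq\alpha$, let $U_\xi$ be the set of $\bar c$ of level below $\xi$, and let
\[
R_\xi=\{(\bar t',\bar t)\mid \bar t',\bar t\text{ have level below $\xi$ and }D(\bar t')\in D(\bar t)\}.
\]
These relations are empty at $0$ and continuous at limits. By (2), $\val_{R_\xi}(\bar t)=D(\bar t)$ whenever $\bar t$ has level below $\xi$.

We verify the hypothesis of Lemma \ref{lem:iter}. Work over the family $\cK^+$ of expansions $(\fS,U_\xi,R_\xi)$. Everything expressible over $\cK$ is still expressible, and $R_\xi$ is now a graph. The relation $U_{\xi+1}$ is definable, as it says that all $E$-predecessors lie in $U_\xi$. By (1), the family $Y_\xi$ that equals $Y$ when $\bar c\in U_\xi$, and $\emptyset$ otherwise, is expressible. By the induction hypothesis for $g$, applied over $\cK^+$, so is
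\[
Y'(\bar a,\bar c)=g\bigl(\vec F(\bar a),z(\bar c),\{Y_\xi(\bar a,\bar c')\mid\bar c'\mathrel E\bar c\}\bigr).
\]
When $\bar c\in U_{\xi+1}$ we have $Y'(\bar a,\bar c)=Y(\bar a,\bar c)$. Let $E''$ be a graph over $\cK^+$ whose values include those of $Y'$. By the induction hypothesis for $\tau$, the following relation $\psi(\bar t,\bar u)$ is definable:
\[
\val_{E''}(\bar u)\in\tc(Y'(\bar a,\bar c))\ \wedge\ \val_{E'}(\bar v)\in\tau\bigl(\val_{E''}(\bar u),\vec F(\bar a),z(\bar c),Y'(\bar a,\bar c)\bigr).
\]
Let $D'(\bar t)$ be $\bigcup\{\val_{E''}(\bar u)\mid\psi(\bar t,\bar u)\}$ if some $\bar u$ satisfies $\psi(\bar t,\bar u)$, and $Y'(\bar a,\bar c)$ otherwise. Then $D'$ is expressible and agrees with $D$ on tuples of level at most $\xi$. So $R_{\xi+1}$ is definable over $\cK^+$, by Lemma \ref{lem:basic}(ii).

By Lemma \ref{lem:iter}, $R_\alpha$ is definable over $\cK$. It is a graph with $\val_{R_\alpha}=D$, and therefore $Y$ is expressible by (1).
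\end{proof}

\section{Random codes for finite structures}\label{sec:random}

Fix a finite relational language. The letters $\fA,\fB$ denote non-empty finite structures for it.

\begin{defn}
Let $\fA=(I,R_1,\ldots,R_l)$. The elements of $I\times\omega$ are called \textbf{points}, and $i$ is the \textbf{owner} of the point $(i,j)$. An \textbf{array} $r$ for $\fA$ assigns a real $r_a$ to each point $a$. Put
\[
i^*=\{r_{(i,j)}\mid j\in\omega\},\qquad I^*=\{i^*\mid i\in I\},\qquad R^*=\{\langle i_1^*,\ldots,i_d^*\rangle\mid R(i_1,\ldots,i_d)\}.
\]
The \textbf{code} of $\fA$ given by $r$ is the list of sets $\fA^r=(I^*,R_1^*,\ldots,R_l^*)$.

The $\omega$-structure $\fS(\fA,r)$ has as universe the disjoint union of $\omega$ and $I\times\omega$. Its additional relations are ``$m\in r_a$'', ``$a$ and $b$ are points with the same owner'', and, for each $R_j$, the relation that holds of points whose owners satisfy $R_j$. Let $\cK_0$ be the family of all these structures, with $\fA$ ranging over a set of representatives for the isomorphism classes.
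\end{defn}

Arrays are chosen at random, with an independent fair coin for each statement $m\in r_a$. Almost surely the reals $r_a$ are distinct, and then $i\mapsto i^*$ is an isomorphism of $\fA$ onto its code.

\begin{lem}\label{lem:code}
The sets $I^*,R_1^*,\ldots,R_l^*$ are expressible over $\cK_0$ in $\cL$, as families of arity $0$.
\end{lem}
\begin{proof}
Add to $<$ an edge from $m$ to $a$ whenever $m\in r_a$. In this graph a point $a$ has value $r_a$. Collecting the values of the points with the same owner as $a$ gives the family $(i,j)\mapsto i^*$. Now use pairing and Lemma \ref{lem:basic}(iii).
\end{proof}

Fix a number $K\geq1$. For a tuple $\bar\imath$ of at most $K$ elements of $\fA$, the \emph{type} of $(\fA,\bar\imath)$ is the set of first-order formulas in the variables $x_1,\ldots,x_K$ that it satisfies. When our logic is $\cC$, these formulas may also use the counting quantifiers $\exists^{\geq m}$. We write $\fA\equiv^K_{\cL}\fB$ or $\fA\equiv^K_{\cC}\fB$ if the empty tuples have the same type. There are countably many types. We use the following standard facts; see \cite{Ott97}.
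\begin{enumerate}[label=(T\arabic*),leftmargin=3.5em]
\item The type of a tuple determines the type of any tuple of length at most $K$ obtained from it by permuting, repeating or deleting entries.
\item The type of a tuple determines which types are realised by its extensions to a given length at most $K$.
\item In the case of $\cC$, it also determines how many extensions realise each type.
\end{enumerate}

\begin{defn}
Let $\bar a$ be a tuple of at most $K$ elements of $\fS(\fA,r)$. Its \textbf{pattern} $p(\bar a)$ records which entries are numbers and what those numbers are, which entries are equal, and the type in $\fA$ of the tuple of owners of the remaining entries. We write $r(\bar a)$ for the tuple of reals attached to the distinct points of $\bar a$, in order of first occurrence.

A relation $R$ over $\cK_0$ of arity at most $K$ is \textbf{local} if there are Borel sets $B_p$, one for each pattern $p$, such that for every $\fA$, almost every $r$, and all $\bar a$,
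\[
R(\bar a)\iff r(\bar a)\in B_{p(\bar a)}.
\]
Local functions with values in $[0,\infty]$ are defined in the same way, using Borel functions.
\end{defn}

The sets $B_p$ may not depend on $\fA$. Patterns do not depend on $r$, and there are only countably many patterns and tuples, so it is enough to check the equivalence almost surely for each fixed $\fA$ and $\bar a$.

\begin{lem}\label{lem:exists}
Atomic formulas with at most $K$ variables define local relations. Among relations of arity at most $K$, the local ones are closed under complement, countable union, permuting, identifying and adding arguments, and existential quantification.
\end{lem}
\begin{proof}
In view of (T1), only quantification needs an argument. Let $R(\bar a,b)$ be local, with Borel sets $B_q$. The element $b$ is a number, a point of $\bar a$, or a new point, and every owner has new points. So by (T2), $p(\bar a)$ determines the set of patterns $q$ of the tuples $\bar ab$. Consider one such $q$.

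If $b$ is not a new point, then $r(\bar ab)=r(\bar a)$, and almost surely there is a witness of pattern $q$ iff $r(\bar a)\in B_q$. If $b$ is a new point, then infinitely many $b$ give the pattern $q$. Their reals are independent of each other and of $r(\bar a)$. So almost surely one of them is a witness iff the section
\[
\{\rho\subseteq\omega\mid(r(\bar a),\rho)\in B_q\}
\]
has positive measure. This is a Borel condition on $r(\bar a)$. The union of these conditions over all $q$ is the required set.
\end{proof}

For the quantifiers $\mathsf Q_m$, recall that the number of classes of an equivalence relation on a finite set is the sum, over all elements, of the reciprocal of the size of the class. Our classes may be infinite, so we use limiting frequencies in place of sizes, as in Kingman's treatment of random partitions \cite{Kin78}.

\begin{lem}\label{lem:count}
Let the logic be $\cC$. Let $R(\bar a,\bar u,\bar v)$ be local, where $\bar u,\bar v$ have length $d$ and $|\bar a|+3d\leq K$. Then $\mathsf Q_m\bar u\bar v\,R(\bar a,\bar u,\bar v)$ is local.
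\end{lem}
\begin{proof}
By Lemma \ref{lem:exists}, the statement that $R(\bar a,\cdot,\cdot)$ is an equivalence relation is local. It remains to find a local function $J(\bar a)$ that almost surely equals the number of classes whenever this statement holds. Let $B_q$ be the Borel sets for $R$.

Fix $\fA$ and $\bar a$, and call a point \emph{new} if it is not in $\bar a$. Two $d$-tuples have the same \emph{shape} if one is carried to the other by a permutation of the new points that preserves owners. Give a shape $\sigma$ the weight $w(\sigma)=2^{-s}$, where $s$ is the sum of its number entries. Since $\fA$ is finite, $\sum_\sigma w(\sigma)<\infty$. For each $\sigma$ choose tuples $\bar t_{\sigma,n}$, $n\in\omega$, of shape $\sigma$, no two of which share a new point. For a $d$-tuple $\bar u$ put
\[
\mu_\sigma(\bar u)=\lim_{N\to\infty}\frac{|\{n<N\mid R(\bar a,\bar u,\bar t_{\sigma,n})\}|}{N},\qquad \mu(\bar u)=\sum_\sigma w(\sigma)\mu_\sigma(\bar u).
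\]

All but finitely many $\bar t_{\sigma,n}$ share no new point with $\bar u$, and for these the tuples $\bar a\bar u\bar t_{\sigma,n}$ have one and the same pattern $q$. Apply the strong law of large numbers conditionally on $r(\bar a\bar u)$. Almost surely $\mu_\sigma(\bar u)$ exists and equals the measure of the section of $B_q$ over $r(\bar a\bar u)$. The weight $w(\sigma)$ can be read off from $q$. The shapes that give a particular $q$ differ only in the owners of their new points, so by (T3) their number is determined by $p(\bar a\bar u)$ and $q$. Grouping the terms of the sum by $q$, we see that $\mu$ is a local function of $\bar a\bar u$.

With the convention $1/0=\infty$, put
\[
J(\bar a)=\sum_\sigma w(\sigma)\lim_{N\to\infty}\frac1N\sum_{n<N}\frac1{\mu(\bar t_{\sigma,n})}.
\]
Since $\mu$ is local, for fixed $\sigma$ the variables $\mu(\bar t_{\sigma,n})$ are independent and identically distributed conditionally on $r(\bar a)$. By the strong law for variables with values in $[0,\infty]$, the limit almost surely exists and equals the conditional expectation of $1/\mu(\bar t_{\sigma,0})$. This expectation is a Borel function of $r(\bar a)$ determined by $p(\bar a\bar t_{\sigma,0})$. Grouping the shapes by this pattern and using (T3) again, we see that $J$ is local.

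The following also holds almost surely.
\begin{itemize}
\item[$(*)$] If $\mu(\bar u)=0$ for some $\bar u$ of shape $\sigma$, then $\{n\mid\mu(\bar t_{\sigma,n})=0\}$ has positive density.
\end{itemize}
Indeed, given $r(\bar a)$, the event $\mu(\bar u)=0$ has the same probability for all $\bar u$ of shape $\sigma$. If this probability is $0$, the event almost surely occurs for none of these countably many tuples. Otherwise the strong law gives positive density.

Now take an array for which all these almost sure statements hold and $R(\bar a,\cdot,\cdot)$ is an equivalence relation. The functions $\mu_\sigma$ and $\mu$ are constant on each class $X$, and $\mu_\sigma(X)$ is the density of $\{n\mid\bar t_{\sigma,n}\in X\}$.

Suppose $\mu(X)=0$ for some class. By $(*)$, for some $\sigma$ the tuples $\bar t_{\sigma,n}$ with $\mu=0$ have positive density, so $J(\bar a)=\infty$. Each class that contains one of them has $\mu_\sigma=0$. So there are infinitely many classes, as required.

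Suppose instead that $\mu(X)>0$ for every class. The tuples in a class $X$ contribute
\[
\sum_\sigma w(\sigma)\frac{\mu_\sigma(X)}{\mu(X)}=1
\]
to $J(\bar a)$. If there are finitely many classes, $J(\bar a)$ is therefore their number. If there are infinitely many, $J(\bar a)$ exceeds every natural number, because all terms are non-negative.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $f\in\cB$. There is $K$ such that, whenever $\fA\equiv^K_\cL\fB$ and $n\in\omega$, for almost all arrays $r$ for $\fA$ and $s$ for $\fB$,
\[
f(\fA^r,n)=1\iff f(\fB^s,n)=1.
\]
The same holds for $f\in\cB(\card)$, with $\equiv^K_\cC$ in place of $\equiv^K_\cL$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:code}, Theorem \ref{thm:express} and Lemma \ref{lem:basic}(ii), the relation $f(\fA^r,\val_<(b))=1$ is defined over $\cK_0$ by a formula $\phi(b)$ of the appropriate logic. Let $k\geq1$ bound its width, and put $K=2k$.

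By induction, every subformula of $\phi$ defines a local relation. We use Lemma \ref{lem:count} for a subformula that begins with $\mathsf Q_m$; if it has $e$ free variables, then $e+2d\leq k$, so $e+3d\leq K$. Lemma \ref{lem:exists} covers the other cases.

The one-element tuple $(n)$ contains no points, and its pattern consists only of $n$ and the type of the finite structure. So $\phi(n)$ almost surely has a truth value determined by these two data.
\end{proof}

\section{Separating \texorpdfstring{$\KPe$}{KP1} from CRSF}\label{sec:sep}

We can now answer the question from the introduction.

\begin{thm}\label{main1}
$\Size$ is $\Sigma_1$-definable in $\KPe$ and is not in $\cB$. In particular, the $\Sigma_1$-definable functions of $\KPe$ properly include CRSF.
\end{thm}
\begin{proof}
Definability is Proposition \ref{prop:size}. Suppose $\Size\in\cB$, and let $K$ be given by Theorem \ref{thm:transfer} for the empty language. Let $\fA,\fB$ have $K$ and $K+1$ elements respectively. Formulas with $K$ variables do not distinguish sets with at least $K$ elements, so $\fA\equiv^K_\cL\fB$. But almost surely $\Size(\fA^r,K)=1$ and $\Size(\fB^s,K)=0$.
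\end{proof}

\begin{cor}
$\KPe$ is not $\Pi_2$-conservative over $\KPu$.
\end{cor}
\begin{proof}
The existence and uniqueness statements for our $\Sigma_1$ definition of $\Size$ are $\Pi_2$ theorems of $\KPe$. If $\KPu$ proved both, then $\Size$ would be in CRSF by the result (a) of \cite{BBFMT17} quoted in the introduction.
\end{proof}

For the second function we regard a finite structure $(I,R_0,R_1)$, with $R_0,R_1$ ternary, as a system of equations in the sense of Definition \ref{def:solv}. We need the following theorem of Atserias, Bulatov and Dawar, for the group of order two.\footnote{Their vocabulary also allows equations in fewer than three unknowns. These can be padded with one new unknown $z$ subject to $z+z+z=0$, which preserves solvability and $\equiv^K_\cC$.}

\begin{thm}[\cite{ABD09}]\label{thm:abd}
For every $K$ there are finite systems $\fA\equiv^K_\cC\fB$ such that $\fA$ has a solution and $\fB$ has none.
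\end{thm}

\begin{thm}\label{main2}
$\Solv$ is $\Sigma_1$-definable in $\KPe$ and is not in $\cB(\card)$.
\end{thm}
\begin{proof}
Definability is Proposition \ref{prop:solv}. Suppose $\Solv\in\cB(\card)$. Take $K$ from Theorem \ref{thm:transfer} and $\fA,\fB$ from Theorem \ref{thm:abd}. Since $\fA\equiv^K_\cC\fB$, the two structures have the same number $n$ of elements. Almost surely their codes are isomorphic to them, so $\Solv(\fA^r,n)=1$ and $\Solv(\fB^s,n)=0$. This contradicts the choice of $K$.
\end{proof}

The lower bound uses nothing about linear equations beyond Theorem \ref{thm:abd}. It applies to any isomorphism-invariant property of finite structures that is not invariant under $\equiv^K_\cC$ for any $K$. No function in $\cB(\card)$ decides such a property, even if it is given the size of the structure and is only required to be correct when the elements are countable sets of reals.

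The argument does not extend to $\CRSF^C$. Indeed, both $\Size$ and $\Solv$ belong to that class, by Section \ref{sec:provable} and the result (b) of \cite{BBFMT17}. Thus a global choice function cannot in general be eliminated from a Cobham recursive definition, even when the function defined has values in $\{0,1\}$ and does not depend on the choices made.

\end{document}
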